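\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\normalsize\bfseries}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ov}{\overline}

\begin{document}

\begin{center}
{\Large On graded submonoids of virtually free groups: short proofs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Silva and Zakharov solved the isomorphism problem for graded submonoids of
virtually free groups. They also showed that these submonoids are exactly the
quasi-geodesic ones, can be recognized algorithmically and have rational word
problem, and that in a free group they coincide with the rational submonoids
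and with the Kleene submonoids. We derive these results from one elementary
lemma on paths in a tree, using neither hyperbolic geometry nor context-free
languages. The proof solves the homomorphism problem for all finitely
generated submonoids, graded or not.
\end{abstract}

\section{Introduction}

Finitely generated subgroups of free groups are free, so their ranks tell them
apart. Finitely generated submonoids are much less tame: they may even fail to
be finitely presented. Choffrut, Harju and Karhum\"aki \cite{CHK} solved the
isomorphism problem for those contained in a free monoid, and Silva and
Zakharov \cite{SZ} extended the solution to a larger class of submonoids of
virtually free groups. Their work involves four properties of a monoid $M$
generated by a finite subset $S$ of a group.

\begin{itemize}
\item {\bf Graded:} only finitely many words over $S$ represent any given
element.
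\item {\bf Quasi-geodesic:} all words over $S$ trace quasi-geodesics, with
common constants, in the Cayley graph of the group.
\item {\bf Rational:} a finite transducer rewrites each word over $S$ into a
normal form.
\item {\bf Kleene:} a subset of $M$ is rational if and only if it is
recognizable.
\end{itemize}
Graded monoids come from the work of Margolis, Meakin and \v{S}uni\'c
\cite{MMS} on membership problems, and rational monoids are due to Sakarovitch
\cite{Sak}. It is shown in \cite{SZ} that, inside a virtually free group,
$$\mbox{quasi-geodesic}\iff\mbox{graded}\implies\mbox{rational}\implies
\mbox{Kleene},$$
and that all four properties agree inside a free group. It is also shown there
that being graded is decidable, and that graded submonoids have rational word
problem and decidable homomorphism and isomorphism problems. We give short
proofs of all these statements.

The route taken in \cite{SZ} starts from the thinness of geodesic polygons
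\cite{AS} and obtains the quasi-geodesic property. Stability of
quasi-geodesics then shows that the two sides of a relation stay close, and a
further argument extracts a monotone matching between them. This gives an
automaton for the word problem, whose constants are computed by means of
pushdown automata. Homomorphisms are finally tested by an algorithm for
rational subsets of the direct square of a group.

We compare each word directly with the normal form of its value, in the tree
of a free subgroup of finite index, and cut the word whenever a new letter of
that normal form first appears. The cuts come in the right order by
construction, and the pieces take their values in a fixed finite set
(Lemma~\ref{cut}). Counting the pieces gives the quasi-geodesic property.
Cutting two words of equal value gives the automaton. Cutting the pieces again
gives a chain of nested factors: a value occurring twice in the chain shows
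that $M$ is not graded, and a value occurring three times reduces a relation
to shorter ones. In particular, the isomorphism problem is solved without any
automaton.

Several ingredients have precedents. Splitting words into factors of bounded
value goes back to Muller and Schupp \cite{MS}, and paths shadowing a geodesic
are used throughout \cite{SZ}. Our nested factors imitate the pumping lemma
for context-free languages \cite{HU}. The reduction of a relation by a triple
repetition is the classical device behind test sets for context-free languages
\cite{ACK}. The closest work besides \cite{SZ} is by Cain, Robertson and
Ru\v{s}kuc \cite{CRR}, who used context-free languages to compute finite Malcev
presentations for finitely generated subsemigroups of virtually free groups.
Our Theorem~\ref{hom}, which answers \cite[Question 9.1]{SZ}, can also be
deduced from their theorem; here it is proved directly. From \cite{SZ} we keep
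the use of group elements as states, the reduction of isomorphism to
irreducible elements and the choice of lexicographic normal forms. No result of
these papers is assumed.

Sections 2 and 3 contain the definitions and some basic facts. In Section 4 we
prove the cutting lemma and the geometric characterization. Section 5 gives
the test for being graded, and Section 6 the automaton for the word problem.
The homomorphism and isomorphism problems are solved in Section 7. Section 8
deals with rational and Kleene monoids, and Section 9 records a question left
open.

\section{Preliminaries}

We write $X^*$ for the free monoid on a finite set $X$, and $|u|$ for the
length of a word $u$. A word $y$ is a {\it factor} of $xyz$, and a {\it proper}
factor if $xz$ is nonempty. If a monoid $M$ is generated by a finite set $S$,
then $S^*$ is the free monoid on $S$ and $\alpha:S^*\to M$ is the canonical
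homomorphism. We say that $u$ {\it represents} $\alpha(u)$, or has {\it value}
$\alpha(u)$. The maximum of an empty set of lengths is $0$.

\subsection{Virtually free groups}

Let $G$ be a finitely generated virtually free group. Fix a free subgroup $F$
of finite index, a (finite) basis of $F$, and a set $T\ni1$ of representatives
of the right cosets of $F$. Each $g\in G$ has a unique {\it normal form}
$g=\ov g\,t$ with $\ov g\in F$ and $t\in T$. We identify the elements of $F$
with reduced words, write $d$ for the distance in the Cayley tree of $F$, and
put $\|g\|=d(1,\ov g)$.

For finite $Y\subseteq G$, let $L_Y=\max\{\|ty\| \mid t\in T,\ y\in Y\}$.
If $g=\ov g\,t$, then $\ov{gy}=\ov g\,\ov{ty}$. Therefore
\begin{equation}\label{step}
d(\ov g,\ov{gy})\le L_Y\qquad(g\in G,\ y\in Y).
\end{equation}

In algorithmic statements, $G$ is given by a finite presentation and its
elements by words. Normal forms can then be computed by a standard search.
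List the subgroups of finite index with their Reidemeister--Schreier
presentations, and apply Tietze transformations to all of these in parallel
until a presentation without relators appears (see \cite[Chapter II]{LS}).
This yields $F$, its basis, $T$, and a procedure for rewriting words into
normal form. In the other statements, an ambient group that is not finitely
generated may be replaced by the subgroup generated by $S$, which is again
virtually free.

\subsection{Rational and recognizable subsets}

This material is needed only in Sections 6 and 8. The {\it rational} subsets
of a monoid form the least family containing the finite sets and closed under
union, product and passage to the generated submonoid. A subset is {\it
recognizable} if it is a union of fibres of a homomorphism to a finite monoid.
We use the following textbook facts \cite[Chapters I and III]{Ber}.

\begin{itemize}
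\item[(R1)] The rational subsets of $X^*$, called rational languages, are
those accepted by finite automata. They are closed under Boolean operations.
\item[(R2)] The rational subsets of $X^*\times X^*$ are those accepted by
finite automata with transitions labelled by pairs of words. If $R$ is such a
subset and $U,V$ are rational languages, then $R\cap(U\times V)$ is rational,
and so are the projections $\pi_1(R)$ and $\pi_2(R)$.
\item[(R3)] Let $\alpha:X^*\to M$ be a surjective homomorphism. A subset $Z$
of $M$ is rational if and only if it is the image of a rational language, and
recognizable if and only if $\alpha^{-1}(Z)$ is a rational language.
\end{itemize}

\section{Graded monoids and their generators}

\begin{definition}[\cite{MMS}]
A monoid is {\it graded} if, for some finite generating set, every element is
represented by finitely many words. An element $g\ne1$ is {\it irreducible} if
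it is not a product of two elements different from $1$.
\end{definition}

The following facts are known \cite{MMS}; we include the proof.

\begin{lemma}\label{basic}
Let $M$ be a graded monoid and $S\subseteq M\setminus\{1\}$ any finite
generating set.
\begin{itemize}
\item[(i)] Every element is represented by finitely many words over $S$, and
$1$ is represented only by the empty word.
\item[(ii)] The irreducible elements are the $s\in S$ represented by no word
of length at least $2$. They generate $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $S_0$ be a generating set as in the definition. Each letter of $S$ is
represented by a nonempty word over $S_0$, so a word over $S$ can be rewritten
over $S_0$ without decreasing its length. Hence the words over $S$ of a given
value have bounded length. A nonempty word of value $1$ would have infinitely
many powers of value $1$.

(ii) By (i), an element is a product of two elements different from $1$
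exactly when some word of length at least $2$ represents it. This gives the
first claim. All letters of a longest word representing a given element are
irreducible, since otherwise the word could be lengthened.
\end{proof}

\section{Cutting words, and a geometric characterization}

Let $X$ be a finite alphabet and $\alpha:X^*\to G$ a homomorphism to a
finitely generated virtually free group. Put $L=L_{\alpha(X)}$ and
$$D=\{t^{-1}ft' \mid t,t'\in T,\ f\in F,\ \|f\|\le2L+1\},\qquad
W=\alpha^{-1}(D).$$
The set $D$ is finite, computable and contains $1$, and membership in $W$ is
decidable. Writing $g$ and $h$ in normal form, we see that
\begin{equation}\label{close}
d(\ov g,\ov h)\le2L+1\quad\mbox{implies}\quad g^{-1}h\in D.
\end{equation}

\begin{lemma}[Cutting lemma]\label{cut}
Let $g\in G$ and $m=\|g\|$. Every word $u$ of value $g$ is a product
$u=u_0u_1\cdots u_m$ of possibly empty words from $W$. These factorizations
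can be chosen so that any two words $u,v$ of value $g$ satisfy
$$\alpha(u_0\cdots u_i)^{-1}\alpha(v_0\cdots v_i)\in D\qquad(0\le i\le m).$$
\end{lemma}

\begin{proof}
For $0\le i\le m$, let $p_i$ be the prefix of length $i$ of the reduced word
$\ov g$, and let $w_i$ be the shortest prefix of $u$ such that
$\ov{\alpha(w_i)}$ begins with $p_i$. It exists because $u$ itself has this
property. Put also $p_{m+1}=\ov g$ and $w_{m+1}=u$. Then $w_0$ is empty and
each $w_i$ is a prefix of $w_{i+1}$, say $w_{i+1}=w_iu_i$. We claim that
$$d(\ov{\alpha(w_i)},p_i)\le L\qquad(0\le i\le m+1).$$
For $i=0$ and $i=m+1$ the distance is $0$. Otherwise $w_i=wx$ with $x\in X$,
and $\ov{\alpha(wx)}$ begins with $p_i$ while $\ov{\alpha(w)}$ does not. The
geodesic joining these two vertices of the tree therefore passes through
$p_i$. Its length is at most $L$ by (\ref{step}), and the claim follows.

Consequently $d(\ov{\alpha(w_i)},\ov{\alpha(w_{i+1})})\le2L+1$, so $u_i\in W$
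by (\ref{close}). If $v$ is cut by the same rule, then
$\ov{\alpha(u_0\cdots u_i)}$ and $\ov{\alpha(v_0\cdots v_i)}$ are both within
distance $L$ of $p_{i+1}$, and (\ref{close}) applies again.
\end{proof}

In particular, if all words of $W$ have length at most $K$, then
\begin{equation}\label{linear}
|u|\le K(\|\alpha(u)\|+1)\qquad(u\in X^*).
\end{equation}
When a submonoid generated by $S$ is under discussion, $D$ and $W$ refer to the
alphabet $X=S$, unless another alphabet is specified.

Let $A$ be a finite generating set of $G$, and let $d_A$ be the metric of the
Cayley graph, with edges of length $1$. A {\it path} of the word
$s_1\cdots s_n\in S^*$ is a map $\gamma$ from $[0,n]$ to this graph which sends
each integer $i$ to $\alpha(s_1\cdots s_i)$ and each interval $[i-1,i]$
homeomorphically onto a geodesic. As in \cite{SZ}, the submonoid generated by
$S$ is {\it quasi-geodesic} if there are $\lambda\ge1$ and $\varepsilon\ge0$
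such that all paths of all words satisfy
$$\frac{|x-y|}{\lambda}-\varepsilon\le d_A(\gamma(x),\gamma(y))\le
\lambda|x-y|+\varepsilon\qquad(x,y\in[0,n]).$$

\begin{theorem}\label{qg}
Let $G$ be a virtually free group with finite generating set $A$, and let $M$
be the submonoid generated by a finite set $S\subseteq G\setminus\{1\}$. The
following are equivalent:
\begin{itemize}
\item[(i)] $M$ is graded;
\item[(ii)] $W$ is finite;
\item[(iii)] $M$ is quasi-geodesic.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Since $D$ is finite, this follows from
Lemma~\ref{basic}(i).

(ii) $\Rightarrow$ (iii). By (\ref{step}),
$\|g\|\le L_{A\cup A^{-1}}\,d_A(1,g)$ for all $g\in G$. Hence (\ref{linear})
gives $\lambda\ge1$ such that $|u|\le\lambda(d_A(1,\alpha(u))+1)$ for all
$u\in S^*$. Increase $\lambda$ so that also $d_A(1,s)\le\lambda$ for $s\in S$.
Taking $u=s_{i+1}\cdots s_j$, we get for integers $0\le i\le j\le n$
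$$\frac{j-i}{\lambda}-1\le d_A(\gamma(i),\gamma(j))\le\lambda(j-i).$$
Rounding real $x,y$ down to integers changes $|x-y|$ by at most $1$ and
$d_A(\gamma(x),\gamma(y))$ by at most $2\lambda$. So we may take
$\varepsilon=4\lambda$.

(iii) $\Rightarrow$ (i). A word of value $g$ has length at most
$\lambda(d_A(1,g)+\varepsilon)$.
\end{proof}

\section{Deciding whether a submonoid is graded}

For $X$, $\alpha$, $D$ and $W$ as in Section 4, put
$$N=|D|,\qquad k=2+\max\{\|\alpha(x)^{-1}c\| \mid x\in X,\ c\in D\}.$$

\begin{lemma}\label{nest}
Let $h\ge1$. A word $w\in W$ with $|w|\ge k^h$ has a proper factor in $W$ of
length at least $k^{h-1}$. Hence $w$ starts a chain of $h+1$ words of $W$,
each a proper factor of the preceding one.
\end{lemma}

\begin{proof}
Write $w=xu$ with $x\in X$. Then $\|\alpha(u)\|\le k-2$, so by
Lemma~\ref{cut} the word $u$ is a product of at most $k-1$ words from $W$.
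Since $|u|\ge k^h-1\ge(k-1)k^{h-1}$, one of them has length at least
$k^{h-1}$. The chain is obtained by iteration.
\end{proof}

\begin{theorem}\label{dec}
It is decidable whether a finitely generated submonoid $M$ of a virtually free
group is graded. Indeed, if $M$ is generated by the finite set
$S\not\ni1$, the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is graded;
\item[(ii)] every $w\in W$ satisfies $|w|<k^N$;
\item[(iii)] no $w\in W$ satisfies $k^N\le|w|<k^{N+1}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). A word of $W$ of length at least $k^N$ starts a chain
of $N+1$ words with values in $D$. Two of them have the same value, so
$\alpha(xyz)=\alpha(y)$ for some words $x,y,z$ with $xz$ nonempty. Then the
words $x^nyz^n$ $(n\ge0)$ all have the same value, contrary to
Lemma~\ref{basic}(i).

(ii) $\Rightarrow$ (i). By (\ref{linear}), words of a given value have bounded
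length.

(ii) $\Leftrightarrow$ (iii). If $W$ contains words of length at least $k^N$,
a shortest one has length less than $k^{N+1}$, by Lemma~\ref{nest}. The other
implication is trivial.

Condition (iii) involves finitely many words, so it can be checked.
\end{proof}

\section{An automaton for the word problem}

The {\it word problem} of $M$ with respect to $S$ is the relation
$$WP_S(M)=\{(u,v)\in S^*\times S^* \mid \alpha(u)=\alpha(v)\}.$$

\begin{theorem}\label{wp}
Let $M$ be a graded submonoid of a virtually free group, generated by a finite
set $S\not\ni1$. Then $WP_S(M)$ is rational, and an automaton accepting it can
be computed.
\end{theorem}

\begin{proof}
Take $D$ as the set of states, with $1$ as the only initial and terminal
state. For $c,c'\in D$ and $x,y\in W$, put a transition from $c$ to $c'$
labelled $(x,y)$ whenever $c'=\alpha(x)^{-1}c\,\alpha(y)$. This automaton is
finite and computable by Theorem~\ref{dec}(ii). A path from $1$ labelled
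$(u,v)$ ends at $\alpha(u)^{-1}\alpha(v)$, so every accepted pair lies in
$WP_S(M)$. Conversely, if $\alpha(u)=\alpha(v)$, then Lemma~\ref{cut} says that
$(u_0,v_0),\ldots,(u_m,v_m)$ are the successive labels of a path from $1$ to
$1$.
\end{proof}

\section{The homomorphism and isomorphism problems}

In the next theorem, $M$ need not be graded.

\begin{theorem}\label{hom}
Let $M$ be the submonoid of a virtually free group generated by a finite set
$S$, and let $H$ be a group with decidable word problem. It is decidable
whether a given map $\varphi:S\to H$ extends to a homomorphism $M\to H$.
\end{theorem}

\begin{proof}
Let $X$ be the disjoint union of $S$ and a set $S^{-1}$ of formal inverses.
Extend $\alpha$ and $\varphi$ to homomorphisms on $X^*$ respecting inverses,
and take $W,N,k$ for this alphabet. Call a word $w\in S^*(S^{-1})^*$ {\it bad}
if $\alpha(w)=1$ and $\varphi(w)\ne1$. A bad word $uv^{-1}$ is the same thing
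as a relation $\alpha(u)=\alpha(v)$ violated by $\varphi$, so $\varphi$ extends
to $M$ if and only if there is no bad word. It suffices to show that a
shortest bad word $w$ has length less than $k^{2N}$, since this leaves
finitely many words to test.

Suppose that $|w|\ge k^{2N}$. As $w\in W$, Lemma~\ref{nest} gives a chain of
$2N+1$ nested factors of $w$ with values in $D$. Three of them have the same
value. Thus
$$w=a\,x_1x_2\,y\,z_2z_1\,b,\qquad
\alpha(y)=\alpha(x_2yz_2)=\alpha(x_1x_2yz_2z_1),$$
where $x_1z_1$ and $x_2z_2$ are nonempty. It follows that
$\alpha(x_1yz_1)=\alpha(y)$ too, so the words
$$ayb,\qquad ax_1yz_1b,\qquad ax_2yz_2b$$
all have value $1$. They arise from $w$ by deleting letters, so they belong to
$S^*(S^{-1})^*$ and are shorter than $w$. By minimality, $\varphi$ sends all
three to $1$. Cancelling $\varphi(a)$ and $\varphi(b)$ in $H$ gives
$\varphi(y)=\varphi(x_1yz_1)=\varphi(x_2yz_2)$. Hence
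$\varphi(w)=\varphi(ax_1yz_1b)=1$, a contradiction.
\end{proof}

\begin{theorem}\label{iso}
It is decidable whether two graded submonoids $M\subseteq G$ and
$M'\subseteq G'$ of virtually free groups, given by finite generating sets,
are isomorphic.
\end{theorem}

\begin{proof}
Delete $1$ from the generating sets. By Theorem~\ref{dec}(ii) and
(\ref{linear}), a word representing a generator $s$ of $M$ has length at most
$k^N(\|s\|+1)$. Hence Lemma~\ref{basic}(ii) allows us to compute the set $I$
of irreducible elements of $M$, and similarly the set $I'$ for $M'$. These
finite sets generate $M$ and $M'$, and every isomorphism $M\to M'$ maps $I$
onto $I'$.

For each bijection $\varphi:I\to I'$, use Theorem~\ref{hom} to test whether
$\varphi$ and $\varphi^{-1}$ extend to homomorphisms $M\to G'$ and $M'\to G$.
The restriction of an isomorphism passes this test. Conversely, if both
extensions exist, then their images are $M'$ and $M$, and they are mutually
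inverse because this holds on generators.
\end{proof}

\section{Rational and Kleene monoids}

A monoid $M$ is {\it rational} if there are a finite alphabet $X$, a surjective
homomorphism $\alpha:X^*\to M$ and a map $\beta:X^*\to X^*$ with rational
graph, such that $\alpha\beta=\alpha$ and $\alpha$ is injective on
$\beta(X^*)$. It is {\it Kleene} if its rational and recognizable subsets are
the same. A Kleene monoid is a rational subset of itself, so it is finitely
generated.

\begin{theorem}\label{kleene}
Let $G$ be a virtually free group. Every graded submonoid of $G$ is rational,
and every rational one is Kleene. The three classes of submonoids coincide if
and only if $G$ is free.
\end{theorem}

\begin{proof}
Let $M$ be graded, with finite generating set $S\not\ni1$. Order $S$, let
$\beta(u)$ be the lexicographically least word of the finite set
$\alpha^{-1}\alpha(u)$, and put $B=\beta(S^*)$. By cancellation and
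Lemma~\ref{basic}(i), no word has the same value as one of its proper
prefixes. So a word lies outside $B$ exactly when it has the form $qs'v$, where
$\alpha(qsu)=\alpha(qs'v)$ for some letters $s<s'$ and some word $u$.
Cancelling $\alpha(q)$, we obtain
$$S^*\setminus B=\bigcup_{s<s'}S^*\,
\pi_2\big(WP_S(M)\cap(sS^*\times s'S^*)\big).$$
By Theorem~\ref{wp}, (R1) and (R2), the language $B$ is rational. So is the
graph $WP_S(M)\cap(S^*\times B)$ of $\beta$, and thus $M$ is rational.

Rational monoids are Kleene by the following argument (cf.\ \cite{Sak}). For a
rational language $U$, the language $\alpha^{-1}\alpha(U)=\beta^{-1}\beta(U)$
is rational by (R2). By (R3), rational subsets are therefore recognizable. The
converse inclusion also follows from (R3), since $Z=\alpha(\alpha^{-1}(Z))$.

Now let $G$ be free, and let $M$ be a Kleene submonoid with finite generating
set $S\not\ni1$. By (R3), each $\alpha^{-1}(g)$ is accepted by a finite
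automaton. If one of these languages is infinite, some successful path
contains a loop, whose label has value $1$ by cancellation. Write this label as
$sy$ with $s\in S$. Then $\alpha(s^ny^n)=1$ for all $n$. For large $n$, an
automaton for $\alpha^{-1}(1)$ accepting $s^ny^n$ runs through a loop while
reading $s^n$. Deleting the loop gives $s^j=1$ in $G$ for some $j\ge1$, which is
impossible in a free group. Hence $M$ is graded.

Finally, a torsion-free virtually free group is free, by the theorem of
Stallings and Swan \cite{Sta,Swa}. So if $G$ is not free, it has a nontrivial
finite subgroup. This submonoid is Kleene, being finite, and it is not graded,
by Lemma~\ref{basic}(i).
\end{proof}

\section{An open problem}

The proof of Theorem~\ref{iso} uses gradedness only to obtain a finite
generating set that is computable and preserved by isomorphisms. In general
the irreducible elements need not generate the monoid
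\cite[Example 3.6]{SZ}, and we do not settle the following question.

\begin{question}[{\cite[Question 9.2]{SZ}}]
Can one decide whether two arbitrary finitely generated submonoids of
virtually free groups are isomorphic?
\end{question}

\end{document}
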